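\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\AA}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bv}{\mathbf v}
\newcommand{\Mst}{\mathrm M_{\mathrm{st}}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A determinantal characterization of quadratic\\ wild quotient singularities}
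\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

When a finite group $G$ acts on a vector space $V$ in characteristic zero, much of the birational geometry of $V/G$ can be read from a list of eigenvalues. The Reid--Shepherd-Barron--Tai criterion decides whether $V/G$ is canonical, and the McKay correspondence writes its stringy motive as a sum of powers of $\LL=\{\AA^1\}$. Yasuda has asked what remains of this when the characteristic divides $|G|$. Is there a representation-theoretic criterion for $V/G$ to be terminal, canonical, log terminal, or log canonical \cite[Problem 3.2]{problems}? Is the stringy motive, when it converges, a rational function of $\LL^{1/|G|}$ \cite[Problem 5.1]{problems}?

Our main result gives exact criteria for all four classes of singularities, and computes the stringy motive, for every \emph{quadratic} representation, meaning one in which $(g-1)(h-1)=0$ for all $g,h\in G$. The answers depend only on an explicit determinantal ideal. It follows that Yasuda's second question has a negative answer in every positive characteristic. In fact, every smooth projective variety appears in the stringy motive of a linear quotient.

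We work over an algebraically closed field $k$ of characteristic $p>0$. Groups are non-trivial and act faithfully. Let $d=\dim V$ and $X=V/G$, and let $D$ be the $\QQ$-divisor on $X$ such that $K_X+D$ pulls back to $K_V$. Thus $D=0$ if $G$ has no pseudoreflections.

If $V$ is quadratic, then $g\mapsto g-1$ is additive, so $G\cong\FF_p^n$. Let $B=V^G$, choose a complement $A$, and put $\alpha=\dim A$ and $m=\dim B$. The action takes the form
\[
 x\cdot(a,b)=(a,\;b+\Phi(a)x),\qquad x\in\FF_p^n,
\]
where $\Phi$ is an $m\times n$ matrix of linear forms on $A$. Write $\Phi^{(q)}$ for the matrix obtained by raising each entry to the $q$-th power, and let
\[
 I\subseteq k[A]\quad\text{be the ideal of $n\times n$ minors of}\quad
 \begin{pmatrix}\Phi\\ \Phi^{(p)}\\ \vdots\\ \Phi^{(p^{n-1})}\end{pmatrix}.
\]
Let $C_\ell\subseteq A(k[[t]])$ be the set of arcs along which $I$ has order exactly $\ell$. For $M>\ell$ it is the preimage of a locally closed subset $C_{\ell,M}$ of $A(k[t]/t^M)$. Its measure is $\mu(C_\ell)=\{C_{\ell,M}\}\LL^{-M\alpha}$, and its codimension is $c_\ell=M\alpha-\dim C_{\ell,M}$, with $c_\ell=\infty$ if $C_\ell$ is empty.

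\begin{theorem}\label{thm:main}
Let $V$ be a quadratic representation of $G$.
\begin{enumerate}
\item The pair $(X,D)$ is log canonical (resp.\ klt) if and only if $(A,I^{p-1})$ is log canonical (resp.\ klt).
\item The stringy motive is
\[
 \Mst(X,D)=\LL^d\sum_{\ell\ge0}\mu(C_\ell)\,\LL^{(p-1)\ell},
\]
and either side converges if the other does.
\item If $G$ has no pseudoreflections, the infimum of the log discrepancies of divisors with center in $X_\sing$ is
\[
 \inf_{\ell\ge1}\bigl(c_\ell-(p-1)\ell\bigr).
\]
Hence $X$ is canonical (resp.\ terminal) if and only if this number is at least $1$ (resp.\ at least $2$).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $Z$ be a smooth projective variety of positive dimension over $k$. There is a quadratic representation without pseudoreflections for which $X$ is terminal and $\Mst(X)$ converges to
\[
 \Mst(X)=R_0(\LL)+R_1(\LL)\,\{Z\},
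\]
where $R_0$ and $R_1\ne0$ are rational functions. If $Z$ is an elliptic curve, then $\Mst(X)$ is not a rational function of $\LL^{1/r}$ for any $r$.
\end{theorem}

\begin{remark}
Exact criteria were known for $G=\ZZ/p$ \cite{pcyclic,discrepancies} and for cyclic $p$-groups \cite{TannoYasuda,Tanno}. Tavernier and Yasuda treat wild-by-tame split metacyclic groups \cite{Tavernier}, and quotients by permutation representations are canonical \cite{permutation}. Non-cyclic $p$-groups present two difficulties. Log canonicity cannot be tested on cyclic subgroups \cite{Yamamoto}, and the integrand in the wild McKay correspondence is not determined by the ramification filtration (see \cite[\S7]{problems}). Our proof avoids computing this integrand by exchanging the order of integration.
\end{remark}

\begin{remark}
We do not obtain a criterion for arbitrary representations, so \cite[Problem 3.2]{problems} is answered only in part. By Corollary \ref{cor:sylow}, Theorem \ref{thm:main}(1) applies to every group whose Sylow $p$-subgroup acts quadratically. Example \ref{eg:klein} decides canonicity for all representations of the Klein four-group without pseudoreflections. Corollary \ref{cor:CY} indicates how much geometry a general criterion must contain: for $p=2$, it must recognize which determinantal Calabi--Yau hypersurfaces give log canonical pairs.
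\end{remark}

\section*{Background and preliminary results}

The first tool we need compares discrepancies through ramification in codimension one. Divisorial valuations are normalized to have value group $\ZZ$, and we write $\ld$ for log discrepancy. For a divisorial valuation $w$ and a rational form $\eta$ of top degree, set $\ld(w,\eta)=1+\ord_w\eta$. If $w$ is centered on an affine space, then $\ld(w)=\ld(w,\eta)$ for the standard volume form $\eta$. The pair $(A,I^{p-1})$ is log canonical if $\ld(u)\ge(p-1)u(I)$ for all divisorial valuations $u$ centered on $A$, and klt if these inequalities are strict. We do not assume resolution of singularities.

Let $w$ be a divisorial valuation centered on $V$, and let $\bar w$ be the induced valuation of $k(X)$. Every divisorial valuation centered on $X$ arises in this way. Denote the ramification index by $e$ and the exponent of the different by $\delta$. The Hurwitz formula reads $\ld(w)-1=e(\ld(\bar w)-1)+\delta$, that is,
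\begin{equation}\label{eq:hurwitz}
 e\cdot\ld(\bar w)=\ld(w)-(\delta-e+1).
\end{equation}
Let $R$ be the integral closure of $\O_{\bar w}$ in $k(V)$, which is the intersection of the conjugates of $\O_w$. The characterization of the different by traces \cite[III, \S3, Proposition 7]{Serre} gives
\begin{equation}\label{eq:trace}
 \Tr(R)=\m_{\bar w}^{\lfloor\delta/e\rfloor},\qquad\text{so}\qquad \delta-e+1\le w(\Tr F)\ \text{ for all }F\in R.
\end{equation}
Neither formula requires the residue extension to be separable.

\begin{corollary}\label{cor:sylow}
Let $V$ be any representation of $G$, and let $P$ be a Sylow $p$-subgroup. Then $V/G$ is log canonical (resp.\ klt) if and only if $V/P$ is, each being taken with its natural boundary.
\end{corollary}
\begin{proof}
The Hurwitz formula applies equally to $V/P\to V/G$. The term $\delta-e+1$ is non-negative, and it vanishes in the tame case. The degree of this map is prime to $p$, so each divisorial valuation of $k(V/G)$ has an extension of local degree prime to $p$. Such an extension is tame.
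\end{proof}

The restriction of a divisorial valuation to a subfield containing $k$ has the form $cu$, where $u$ is divisorial and $c\ge1$, or else it is trivial. In the latter case we put $c=0$.

\begin{lemma}\label{lem:forms}
Let $K'$ be a function field over $k$ with a top form $\eta'$. On the purely transcendental extension $K'(y_1,\dots,y_j)$, let $\eta=\eta'\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_j}{y_j}$. If a divisorial valuation $w$ restricts to $cu$ on $K'$, then
\[
 \ld(w,\eta)\ge c\cdot\ld(u,\eta').
\]
Equality holds, with $c=1$, if $w$ is the Gauss extension of $u$ in the variables $y_i/t^{s_i}$, where $t$ is a uniformizer of $u$ and $s_i\in\ZZ$.
\end{lemma}
\begin{proof}
If $c\ge1$, then up to a unit $\eta'=t^{\ld(u,\eta')}\frac{dt}{t}\wedge d\xi_2\wedge d\xi_3\wedge\cdots$, where $t,\xi_2,\xi_3,\dots$ are \'etale coordinates at the generic point of the divisor defining $u$. If $c=0$, then $\eta'$ is regular at $w$. A wedge product of regular forms and forms $dy/y$ has at most a simple pole along $w$, which gives the inequality. For the Gauss extension, $t$, the $\xi_i$, and the units $y_i/t^{s_i}$ are \'etale coordinates, so equality holds.
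\end{proof}

The second tool is the wild McKay correspondence. Motives lie in the ring used in \cite{motivic}. One imposes on the Grothendieck ring of varieties a relation which implies that $\{Y\}=\{T\}\LL^j$ whenever the geometric fibers of a morphism $Y\to T$ are universally homeomorphic to $\AA^j$. One then adjoins fractional powers of $\LL^{\pm1}$ and completes with respect to dimension. The dimension of a sum $\sum\{Y_i\}\LL^{j_i}$, convergent or not, is $\sup(\dim Y_i+j_i)$.

Let $\Delta$ be the moduli space of $G$-torsors over $k((t))$, and let $0\in\Delta$ be the trivial torsor. For a torsor with algebra $E$, let $\O_E$ be the integral closure of $k[[t]]$ in $E$. Let $\Xi\subseteq V\otimes\O_E$ be the submodule on which the actions of $G$ through $V$ and through $\O_E$ agree. Following \cite{WoodYasuda}, set
\[
 \bv(E)=\frac1{|G|}\dim_k\frac{V\otimes\O_E}{\O_E\cdot\Xi}.
\]

\begin{theorem}[{Yasuda \cite[Corollary 1.4]{motivic}, \cite{discrepancies}; see \cite[\S2]{permutation} for this formulation}]\label{thm:mckay}
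For any representation, $\Mst(X,D)=\int_\Delta\LL^{d-\bv}$. If $G$ has no pseudoreflections, the infimum of the log discrepancies of divisors with center in $X_\sing$ is
\[
 d-\max\Bigl\{\dim X_\sing,\ \dim\int_{\Delta\smallsetminus\{0\}}\LL^{d-\bv}\Bigr\}.
\]
\end{theorem}

We apply both tools by means of one lattice. Let $\O$ be a discrete valuation ring of characteristic $p$, with uniformizer $t$ and fraction field $K$. Let $\Psi$ be an $m\times n$ matrix over $\O$ such that $x\mapsto\Psi x$ is injective on $\FF_p^n$. Define $N\subseteq\O^n$ to be the span of the rows of all the $\Psi^{(p^i)}$ with $i\ge0$. We regard a row vector $\nu$ as the additive function $x\mapsto\nu x$ on $\FF_p^n$. The $p$-th power of this function is $\nu^{(p)}$.

\begin{lemma}\label{lem:lattice}
The module $N$ has rank $n$ and is spanned by the rows of the $\Psi^{(p^i)}$ with $i<n$.
\end{lemma}
\begin{proof}
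Each row $\nu$ is a root of $\prod_{x\in\FF_p^n}(T-\nu x)$, which is a monic additive polynomial of degree $p^n$ over $\O$. This proves the second assertion. The common kernel of the $\Psi^{(p^i)}$ in $\overline K^{\,n}$ is stable under taking $p$-th roots of coordinates. It is therefore defined over $\FF_p$, and so it is zero.
\end{proof}

Let $\nu_1,\dots,\nu_n$ be a basis of $N$, let $U$ be the matrix with these rows, and let $\ell=\ord_t\det U$. If $\Psi=\Phi(a)$ for a point $a\in A(\O)$, then $\ell$ is the order of $I$ at $a$. The injectivity hypothesis holds exactly when this order is finite. It holds at the generic point of $A$ because the action is faithful, so $I\ne0$.

\begin{lemma}\label{lem:transfer}
Let $x\in\FF_p^n$ act on $\O[b]=\O[b_1,\dots,b_m]$ by $b\mapsto b+\Psi x$. Then $\Tr(\O[b])\subseteq t^{(p-1)\ell}\O[b]$, and some $F\in\O[b]$ has $\Tr F=\pm(\det U)^{p-1}$.
\end{lemma}
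\begin{proof}
The sum of a monomial over $\FF_p^n$ vanishes unless all its exponents are positive multiples of $p-1$. So a polynomial in $x$ of degree less than $n(p-1)$ sums to zero. A polynomial of degree $n(p-1)$ sums to $(-1)^n$ times its coefficient of $(x_1\cdots x_n)^{p-1}$. For $\prod_j(\nu_jx)^{p-1}$ this coefficient is $(\det U)^{p-1}$, an identity of Glynn \cite{Glynn}. Indeed, $GL_n$ acts on the one-dimensional socle of $K[x]/(x_1^p,\dots,x_n^p)$ by a character, and diagonal matrices show that the character is $\det^{p-1}$.

Since each function $\nu_j^p$ lies in $N$, the $\O$-algebra of functions generated by $N$ is spanned by the $\prod\nu_j^{i_j}$ with $0\le i_j<p$. Every function in this algebra therefore sums to a multiple of $(\det U)^{p-1}$. For $F\in\O[b]$, the coefficients of $F(b+\Psi x)$ are such functions of $x$. This proves the inclusion.

Taking $\O$-linear combinations of the $b_h^{p^i}$, we obtain $y_j\in\O[b]$ with $y_j(b+\Psi x)=y_j(b)+\nu_jx$. For $F=\prod y_j^{p-1}$ we then have
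\[
 \Tr F=\sum_x\prod_j(y_j+\nu_jx)^{p-1}=(-1)^n(\det U)^{p-1}.\qedhere
\]
\end{proof}

Now take $\O=k[[t]]$ and $G=\FF_p^n$, and write $\wp(h)=h^{(p)}-h$ for $h\in K^n$. By Artin--Schreier theory,
\[
 \Delta=\Bigl(\bigoplus_{j>0,\ p\nmid j}k\,t^{-j}\Bigr)^n\cong K^n/\wp(K^n).
\]
The point $f$ corresponds to $E=K[z_1,\dots,z_n]/(\wp(z)-f)$, on which $x\in G$ acts by $z\mapsto z+x$. Let $\Delta_M\subseteq\Delta$ be the affine space of vectors with poles of order at most $M$, and define
\[
 S(\Psi)=\{f\in\Delta:\ \Psi z\in\O_E^m+K^m\}.
\]
The next lemma can be viewed as a geometric form of the local Euler characteristic formula of Mazur and Roberts \cite{MazurRoberts}, for the closure of $G$ in $\mathbb G_{a,\O}^m$. We give a direct proof.

\begin{lemma}\label{lem:torsors}
A point $f\in\Delta$ lies in $S(\Psi)$ if and only if there is an $h\in K^n$ with $\Psi^{(p^i)}(f+\wp(h))\in\O^m$ for all $i\ge1$. Moreover, $S(\Psi)$ is a closed subgroup of $\Delta_{p\ell}$, isomorphic as a variety to $\AA^{(p-1)\ell}$.
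\end{lemma}
\begin{proof}
The row vectors $\nu\in\O^n$ with $\nu z\in\O_E+K$ form an $\O$-module. It is stable under $\nu\mapsto\nu^{(p)}$, because $(\nu z)^p=\nu^{(p)}(z+f)$. So $f\in S(\Psi)$ if and only if this module contains $N$. Equivalently, $y=U(z+h)$ is integral for some $h\in K^n$. We have
\[
 y^{(p)}=U^{(p)}U^{-1}y+U^{(p)}(f+\wp(h)),
\]
and $U^{(p)}U^{-1}$ has entries in $\O$. Looking at an entry of $y$ with the largest pole at a given place of $E$, we see that $y$ is integral if and only if $U^{(p)}(f+\wp(h))$ is. The rows of $U^{(p)}$ span the same module as those of the $\Psi^{(p^i)}$ with $i\ge1$. This proves the first assertion.

Put $\Lambda=U^{-1}\O^n$ and $\Lambda'=(U^{(p)})^{-1}\O^n$. These lattices contain $\O^n$ with colengths $\ell$ and $p\ell$. We have shown that $S(\Psi)$ is the image of $\Lambda'$ under the projection $K^n\to\Delta$. This projection kills $\O^n$ and sends $\gamma t^{-jp^i}$ to $\gamma^{1/p^i}t^{-j}$. Since $\Lambda'\subseteq t^{-p\ell}\O^n$, the image lies in $\Delta_{p\ell}$.

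The argument above with $z=f=0$ shows that $\wp(h)\in\Lambda'$ if and only if $h\in\Lambda$. Hence the kernel of $\Lambda'/\O^n\to\Delta_{p\ell}$ is $\wp(\Lambda/\O^n)$. It has dimension $\ell$, because $\wp$ is injective on $K^n/\O^n$. After precomposition with a power of Frobenius, $\Lambda'/\O^n\to\Delta_{p\ell}$ is a homomorphism of algebraic groups. Its image is thus a connected unipotent group of dimension $p\ell-\ell$, which is an affine space.
\end{proof}

\section*{Proof of Theorem \ref{thm:main}}

We start with (1). Let $w$ be a divisorial valuation centered on $V$, and let $cu$ be its restriction to $k(A)$. Suppose first that $c\ge1$. The ring $\O_u[b]$ is $G$-stable and contained in $\O_w$, so it is contained in $R$. Lemma \ref{lem:transfer} and \eqref{eq:trace} give $\delta-e+1\le c(p-1)u(I)$. Since $w(b_i)\ge0$, Lemma \ref{lem:forms} gives $\ld(w)\ge c\cdot\ld(u)$. By \eqref{eq:hurwitz},
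\[
 e\cdot\ld(\bar w)\ge c\bigl(\ld(u)-(p-1)u(I)\bigr).
\]
If $c=0$, then $k(A)[b]\subseteq R$. By Lemma \ref{lem:transfer}, this ring contains an element with trace in $k(A)^\times$, so $e\cdot\ld(\bar w)\ge\ld(w)>0$. Thus $(X,D)$ is log canonical or klt whenever $(A,I^{p-1})$ is.

Conversely, let $u$ be a divisorial valuation centered on $A$, with uniformizer $t$. Let $w$ be its Gauss extension in the variables $b_i$. Then $w$ is $G$-invariant, $e=1$, and $\ld(w)=\ld(u)$. The ring $R=\O_w$ is the localization of $\O_u[b]$ at $(t)$. Multiplying a denominator by its conjugates, we can write any element of $R$ with a $G$-invariant denominator not divisible by $t$. Lemma \ref{lem:transfer} and \eqref{eq:trace} therefore give $\delta=(p-1)u(I)$. Hence
\[
 \ld(\bar w)=\ld(u)-(p-1)u(I),
\]
which completes the proof of (1).

For (2) and (3), let $\O=k[[t]]$. Given $f\in\Delta$, set
\[
 A_f=\{a\in A(\O):\ \Phi(a)z\in\O_E^m+K^m\}.
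\]
A vector $(a,b)\in V\otimes\O_E$ belongs to $\Xi$ if and only if $a\in A(\O)$ and $b-\Phi(a)z\in K^m$. So there is an exact sequence $0\to B(\O)\to\Xi\to A_f\to0$, and $\O_E\cdot\Xi=(A_f\otimes_\O\O_E)\oplus(B\otimes\O_E)$. It follows that
\[
 \bv(f)=\dim_kA(\O)/A_f.
\]
If $f\in\Delta_M$, then $t^Mz$ is integral, so $A_f\supseteq t^MA(\O)$. We may therefore form the incidence set
\[
 Y_M=\{(f,a)\in\Delta_M\times A(\O/t^M):\ a\in A_f\}.
\]

This set is constructible. To see this, apply Lemma \ref{lem:torsors} to the matrix $\Phi(a)$ with the rows of $t^M\cdot\mathrm{id}_n$ appended. It shows that $(f,a)\in Y_M$ if and only if some $h\in(t^{-M}\O/\O)^n$ satisfies $\Phi(a)^{(p^i)}(f+\wp(h))\in\O^m$ for all $i\ge1$. These are closed conditions on $(f,a,h)$, so Chevalley's theorem applies.

Our descriptions of the fibers of the two projections from $Y_M$ hold over every algebraically closed extension of $k$. The fibers are closed, so $Y_M$ becomes a closed subset after the base of either projection is stratified. We can thus compute its class fiber by fiber. The fiber over $f$ is a vector space of dimension $M\alpha-\bv(f)$, whence
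\begin{equation}\label{eq:first}
 \int_{\Delta_M}\LL^{-\bv}=\{Y_M\}\,\LL^{-M\alpha}.
\end{equation}
The fiber over the truncation of an arc $a\in C_\ell$ is $S(\Phi(a))\cap\Delta_M$. By Lemma \ref{lem:torsors}, it has dimension at most $(p-1)\ell$, and it is an affine space of that dimension if $p\ell\le M$. If $Y_M'$ denotes the part of $Y_M$ over the $C_{\ell,M}$ with $p\ell\le M$, then
\begin{equation}\label{eq:second}
 \{Y_M'\}\,\LL^{-M\alpha}=\sum_{p\ell\le M}\mu(C_\ell)\,\LL^{(p-1)\ell}.
\end{equation}

It remains to bound the tails. Let $T\subseteq A(\O/t^M)$ be irreducible and locally closed, and let $\ell$ be the least order of $I$ along an arc lying over $T$. This order is finite because $I\ne0$. It is attained on a dense open subset of the arcs over $T$, so $c_\ell\le M\alpha-\dim T$. If the fibers of $Y_M$ over $T$ have constant dimension, we conclude that
\begin{equation}\label{eq:stratum}
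 \dim(Y_M|_T)-M\alpha\le(p-1)\ell-c_\ell.
\end{equation}
We claim that for every $M_0\ge0$,
\begin{equation}\label{eq:tails}
 \sup_{(p-1)\ell>\dim\Delta_{M_0}}\bigl((p-1)\ell-c_\ell\bigr)
 \ \le\ \dim\int_{\Delta\smallsetminus\Delta_{M_0}}\LL^{-\bv}
 \ \le\ \sup_{p\ell>M_0}\bigl((p-1)\ell-c_\ell\bigr).
\end{equation}
For the upper bound, note that if $a\in C_\ell$ and $S(\Phi(a))\not\subseteq\Delta_{M_0}$, then $p\ell>M_0$. Now stratify and apply \eqref{eq:stratum}. For the lower bound, take $M\ge\max(p\ell,M_0)$. If $(p-1)\ell>\dim\Delta_{M_0}$, then removing $\Delta_{M_0}$ does not lower the dimension of any fiber over $C_{\ell,M}$.

By \eqref{eq:tails}, the integral $\int_\Delta\LL^{-\bv}$ converges if and only if $(p-1)\ell-c_\ell\to-\infty$, which is the condition for the series in (2) to converge. In that case, \eqref{eq:stratum} shows that $\dim(Y_M\smallsetminus Y_M')-M\alpha\to-\infty$. So \eqref{eq:first} and \eqref{eq:second} have the same limit, and (2) follows from Theorem \ref{thm:mckay}.

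Finally, taking $M_0=0$ in \eqref{eq:tails} gives
\[
 \dim\int_{\Delta\smallsetminus\{0\}}\LL^{d-\bv}=d+\sup_{\ell\ge1}\bigl((p-1)\ell-c_\ell\bigr).
\]
The action is free over the complement of the zero locus of $I$. A general arc through a largest component of this locus lies in some $C_\ell$ with $\ell\ge1$ and $\dim X_\sing\le d-c_\ell$. So the maximum in Theorem \ref{thm:mckay} is attained by the integral, and (3) follows. \qed

\section*{Geometric consequences of Theorem \ref{thm:main}}

Near the origin of $A$, the rows of $\Phi^{(p)},\Phi^{(p^2)},\dots$ vanish to higher order than those of $\Phi$. As a result, $I$ detects the degeneracy scheme of $\Phi$ in the projective space $\PP(A)$ of lines in $A$. This happens even at points where the kernel of $\Phi$ contains no non-zero element of $\FF_p^n$, so that the group acts freely there.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
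Choose a projective embedding of $Z$. For $j\gg0$, the graded module $\bigoplus_{i\ge j}H^0(Z,\O_Z(i))$ has a linear presentation \cite{EisenbudGoto}. Fix such a $j$ for which $n=h^0(\O_Z(j))>\dim Z+1$. Choose a basis $\sigma_1,\dots,\sigma_n$ of $H^0(\O_Z(j))$ such that the image of $\sigma\colon Z\to\PP^{n-1}$ avoids the finite set $\PP^{n-1}(\FF_p)$. We obtain an exact sequence
\[
 \O_{\PP(A)}(-1)^m\longrightarrow\O_{\PP(A)}^n\longrightarrow\O_Z(j)\longrightarrow0.
\]
Let $\Phi$ be the matrix whose rows are the $m$ relations. We can make $\alpha=\dim A$ as large as we like without changing $n$: for each new coordinate $a_i$, append the rows of $a_i\cdot\mathrm{id}_n$. Arrange that
\[
 \alpha\ge(p-1)n+2\qquad\text{and}\qquad\alpha\ge p+\dim Z.
\]

For $a\ne0$, the kernel of $\Phi(a)$ is the line $\sigma(a)$ if $[a]\in Z$, and is zero otherwise. In particular, it contains no non-zero vector of $\FF_p^n$. So in the quadratic representation defined by $\Phi$, every non-trivial element has fixed space $B$, and there are no pseudoreflections. Since Frobenius moves the point $\sigma(a)$, the matrices $\Phi(a)$ and $\Phi(a)^{(p)}$ have no common kernel.

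Write a non-zero arc as $t^sa$ with $a(0)\ne0$. Let $h\le\infty$ be the order of the ideal of $Z$ along $[a]$, and let $Q\subseteq\O^n$ be the span of the rows of $\Phi(a)$. The presentation shows that $\O^n/Q\cong\O/t^h$. By Nakayama's lemma, $Q$ and the rows of $\Phi(a)^{(p)}$ together span $\O^n$. Hence the lattice attached to $\Phi(t^sa)$ is $N=t^sQ+t^{ps}\O^n$, and
\begin{equation}\label{eq:order}
 \ord I=ns+\min\{h,(p-1)s\}.
\end{equation}

For fixed $s$, these arcs have measure $\LL^{-\alpha s}(1-\LL^{-\alpha})$. The punctured cone over $Z$ is smooth of codimension $\kappa=\alpha-1-\dim Z$ and has class $(\LL-1)\{Z\}$. So for $i\ge1$, the arcs with $h\ge i$ have measure $\LL^{-\alpha s}(\LL-1)\{Z\}\LL^{-\alpha-\kappa(i-1)}$. Substitute \eqref{eq:order} in Theorem \ref{thm:main}(2), using
\[
 \LL^{(p-1)\min\{h,(p-1)s\}}=1+(\LL^{p-1}-1)\sum_{1\le i\le\min\{h,(p-1)s\}}\LL^{(p-1)(i-1)}.
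\]
With $\xi=\LL^{(p-1)n-\alpha}$, summing over $s$ gives
\[
 \Mst(X)=\frac{\LL^{m}}{1-\xi}\Bigl(\LL^\alpha-1+(\LL-1)(\LL^{p-1}-1)\{Z\}
 \sum_{i\ge1}\LL^{(p-1-\kappa)(i-1)}\,\xi^{\lceil i/(p-1)\rceil}\Bigr).
\]
All the sums converge, since $\alpha>(p-1)n$ and $\kappa\ge p-1$. The last one is a sum of $p-1$ geometric series with positive terms, so it is a non-zero rational function of $\LL$. This proves the formula in the theorem.

The arcs with given values of $s$ and $i=\min\{h,(p-1)s\}$ have codimension $\alpha s+\kappa i$. Along them $\ell=ns+i$, and $\ell\ge1$ forces $s\ge1$. Their codimension therefore exceeds $(p-1)\ell$ by at least $2$, and $X$ is terminal by Theorem \ref{thm:main}(3).

Lastly, let $P(T)$ be the virtual Poincar\'e polynomial defined by $l$-adic cohomology (see \cite[\S6]{problems}). Both $P(T)$ and $P(-T)$ send $\LL$ to $T^2$. Both extend to continuous homomorphisms from the completed ring to Laurent series in a fractional power of $T^{-1}$, sending $\LL^{1/r}$ to $T^{2/r}$. These two homomorphisms agree on every rational function of $\LL^{1/r}$. For an elliptic curve, $P(T)=1-2T+T^2$, so their values on $\Mst(X)$ differ by $4T\,R_1(T^2)\ne0$.
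\end{proof}

When $\alpha$ is smaller, the degeneracy scheme also affects the class of the singularity.

\begin{corollary}\label{cor:CY}
Suppose that $\alpha=(p-1)n$, and let $\dd$ be the ideal of $n\times n$ minors of $\Phi$. Then $(X,D)$ is not klt. It is log canonical if and only if $\dd\ne0$ and $(\PP(A),\dd^{p-1})$ is log canonical.
\end{corollary}
\begin{proof}
Let $\m$ be the ideal of the origin of $A$. Then $\dd\subseteq I\subseteq\dd+\m^{n+1}\subseteq\m^n$. The blow-up of the origin has log discrepancy $\alpha$. So $(A,I^{p-1})$ is not klt, and it is not log canonical if $\dd=0$. Assume that $\dd\ne0$.

Let $u$ be a divisorial valuation centered on $A$. Order the coordinates so that $s=u(a_1)$ is minimal, and let $cu'$ be the restriction of $u$ to $k(\PP(A))$. The volume form of $A$ is $a_1^\alpha\frac{da_1}{a_1}\wedge\bigwedge_{i>1}d(a_i/a_1)$, so Lemma \ref{lem:forms} gives $\ld(u)\ge\alpha s+c\cdot\ld(u')$. Also $u(I)\le ns+c\,u'(\dd)$. Therefore
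\[
 \ld(u)-(p-1)u(I)\ge c\bigl(\ld(u')-(p-1)u'(\dd)\bigr).
\]
Conversely, given $u'$ centered on the chart $a_1\ne0$, with uniformizer $t$, let $u$ be its Gauss extension in the variable $a_1/t^s$. For $s\ge u'(\dd)$, both inequalities are equalities with $c=1$. Now apply Theorem \ref{thm:main}(1).
\end{proof}

\section*{Examples, Counterexamples, and Questions}

Our first example recovers a known formula for $\ZZ/p$. It also shows that the phenomenon found by Yamamoto in characteristic three \cite{Yamamoto} occurs in every positive characteristic and every rank at least two.

\begin{example}[Subgroups of the additive group]\label{eg:additive}
Let $G\subset k$ have order $q=p^n$ and act on $(k^2)^{\alpha}$ by $\alpha\ge2$ copies of $g\mapsto\left(\begin{smallmatrix}1&0\\ g&1\end{smallmatrix}\right)$. The rows of $\Phi$ are $a_i\theta$, where the entries of $\theta$ form an $\FF_p$-basis of $G$. The vectors $\theta^{(p^i)}$ with $i<n$ are linearly independent. So along an arc of order $s$ we have $\ord I=s(q-1)/(p-1)$, and the same holds for valuations. Thus $X$ is log canonical exactly when $\alpha\ge q-1$, canonical exactly when $\alpha\ge q$, and terminal exactly when $\alpha\ge q+1$. For $\alpha\ge q$,
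\[
 \Mst(X)=\LL^{2\alpha}\,\frac{1-\LL^{-\alpha}}{1-\LL^{q-1-\alpha}},
\]
which agrees with \cite{pcyclic} when $q=p$. If $n\ge2$ and $\alpha=p^{n-1}$, then $X$ is not log canonical, although the quotient by every proper subgroup is canonical.
\end{example}

\begin{example}[Telling a node from a cusp]
Let $p=2$, and let $\Phi$ be an $n\times n$ matrix of linear forms in $n$ variables with $\det\Phi\ne0$. The proofs above use only the displayed form of the action, so Corollary \ref{cor:CY} shows that the associated quotient of $k^{2n}$ is log canonical if and only if $(\PP^{n-1},\{\det\Phi=0\})$ is. For instance, take
\[
 \Phi=\begin{pmatrix}a_1&a_2&0\\0&a_1&a_2+\lambda a_1\\a_3&0&a_1\end{pmatrix}\gamma,\qquad\lambda\in\{0,1\},
\]
with $\gamma\in GL_3(k)$ general. For both values of $\lambda$, every non-trivial element of $(\ZZ/2)^3$ acts with three Jordan blocks of size two. The determinant defines the cubic $a_1^3+a_2^2a_3+\lambda a_1a_2a_3=0$. For $\lambda=1$ this cubic is nodal, and $X$ is log canonical. For $\lambda=0$ it is cuspidal, and $X$ is not.
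\end{example}

For the smallest non-cyclic group, the criterion can be stated purely in terms of the representation.

\begin{example}[The Klein four-group]\label{eg:klein}
Let $p=2$, and let $V$ be any representation of $G=(\ZZ/2)^2$ without pseudoreflections. We claim that $X$ is canonical if and only if $V^G$ has codimension at least $3$ and $V$ is not the sum of a trivial representation and three copies of one two-dimensional representation.

Suppose first that $\sum_{g\in G}g$ does not annihilate $V$. Then $V$ has a free summand, so both conditions hold. There is a non-zero linear form $y_1$ which is a trace; complete it to coordinates $y_1,\dots,y_d$. The hyperplane $y_1=0$ contains a free orbit, so some trace restricts on it to a non-zero polynomial $H\in k[y_2,\dots,y_d]$. By \eqref{eq:trace}, $\delta-e+1\le\min\{w(y_1),w(H)\}$. Either $w(H)=0$, or $\ld(w)>w(y_1)$ by Lemma \ref{lem:forms}. In both cases $\ld(\bar w)>0$. The volume form of $V$ is invariant, so $K_X$ is Cartier, and $X$ is canonical.

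Otherwise $V$ is quadratic, and $\alpha\ge2$. If $\alpha=2$, then $X$ is not canonical by Corollary \ref{cor:CY}. Assume that $\alpha\ge3$. For $\bar x\in\PP^1(k)$, let $\rho(\bar x)$ be the rank of $a\mapsto\Phi(a)\bar x$. If $\rho$ vanishes somewhere, then up to a trivial summand we are in Example \ref{eg:additive} with $q=4$, and $X$ is canonical exactly when $\alpha\ge4$. So assume that $\rho\ge1$ everywhere. Since there are no pseudoreflections, $\rho\ge2$ on $\PP^1(\FF_2)$, and hence $\rho=1$ at only finitely many points.

For an arc $a\in C_\ell$ with $\ell\ge1$, the lattice has the form $N=\{\nu\in t^s\O^2:\nu x\in t^{s+i}\O\}$, where $\ell=2s+i$ and $x\in\PP^1(\O/t^i)$. Then $t^s$ divides $a$, and $\Phi(a)x\equiv0$ modulo $t^{s+i}$. If $i=0$, these arcs have codimension at least $\alpha s>\ell$. If $i\ge1$, then for fixed $x$ they have codimension at least $\alpha s+i\rho(\bar x)$, where $\bar x$ is the reduction of $x$. Moreover, if $\bar x\notin\PP^1(\FF_2)$, then stability of $N$ under Frobenius forces $i\le s$. Letting $x$ vary, we find that the codimension minus $\ell$ is at least
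\[
 \begin{cases}
 (\alpha-2)s+1&\text{if $\bar x\in\PP^1(\FF_2)$, where $x$ has $i-1$ parameters,}\\
 (\alpha-2)s&\text{if $\bar x\notin\PP^1(\FF_2)$ and $\rho(\bar x)\ge2$, where $x$ has $i$ parameters,}\\
 (\alpha-2)s-i+1&\text{if $\rho(\bar x)=1$, where $x$ has $i-1$ parameters.}
 \end{cases}
\]
Each bound is at least $1$, so $X$ is canonical by Theorem \ref{thm:main}(3).
\end{example}

For any representation, \eqref{eq:hurwitz} and \eqref{eq:trace} show that $(X,D)$ is klt whenever $(V,J)$ is klt, where $J$ is the ideal generated by all traces. For quadratic representations, Lemma \ref{lem:transfer} identifies the relevant traces with $I^{p-1}$, and the resulting bound is sharp. This suggests the following question.

\begin{question}
Can one attach to an arbitrary representation of a $p$-group an explicit ideal on a smooth variety which computes the discrepancies and the stringy motive of the quotient?
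\end{question}

The examples of Theorem \ref{thm:universal} are still rational in the weaker sense that allows classes of varieties as coefficients (compare \cite[\S5]{problems}). By Theorem \ref{thm:main}(2), the corresponding problem for quadratic representations concerns a special value of the following series.

\begin{question}
Is the motivic zeta function $\sum_\ell\mu(C_\ell)T^\ell$ rational for every matrix $\Phi$ of linear forms?
\end{question}

\end{document}
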